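\documentclass[12pt,a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,latexsym}

\title{On the Ferenczi--Rosendal dichotomy for subsequences of an
unconditional basis.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\ca}{2^\omega}
\newcommand{\N}{\mathbb N}
\newcommand{\iso}{\cong}
\newcommand{\ku}{\mathcal}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\pf}{\par\smallskip\noindent{\it Proof : }}
\newcommand{\pff}{\hfill$\Box$\par\smallskip}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemme}[thm]{Lemma}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the following theorem of Ferenczi and Rosendal. If
$X$ has an unconditional basis, then either a perfect set of subsequences of
the basis span pairwise non-isomorphic spaces, or a residual set of
subsequences span copies of $X$. In the latter case $X$ is isomorphic to its
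square and its hyperplanes, absorbs the spans of all subsequences with a single
constant, and decomposes unconditionally into infinitely many uniform copies of
itself. All these properties are read off from a generic partition of the
integers and one identity between four subspaces.
\end{abstract}

By the work of W.T. Gowers \cite{G} and of R. Komorowski and
N. Tomczak-Jaegermann \cite{KT}, only $l_2$ is isomorphic to each of its
infinite-dimensional closed subspaces. This led G. Godefroy to ask how many
isomorphism classes of subspaces the other Banach spaces must have.
V. Ferenczi and C. Rosendal \cite[Theorem 8]{FR}, improving a theorem of
N. Kalton \cite{Ka}, showed that an unconditional basis either yields a perfect
set of such classes through its subsequences alone, or spans a space with
strong properties of self-similarity.

The purpose of this article is to prove their theorem, uniform constants
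included, in a simpler way. The idea is to regard a set $D\subset\N$ as a
corner of a rectangle in the Cantor space. The direct sums of the spaces along
the two diagonals of a rectangle are isomorphic, and the three other corners
can be chosen generic whatever $D$ is. So if a generic set spans a copy of $Y$,
then $[e_i]_{i\in D}\oplus Y\iso Y\oplus Y$ for {\em every} $D$, and it only
remains to make a few choices of $D$. The sole results quoted without proof are
textbook facts on Baire category, all of which are also used in \cite{FR}. The
full statement is Theorem \ref{main}; a comparison with the earlier proofs
follows it.

\section{Subspaces spanned by subsequences.}

Fix a Banach space $X$ with an unconditional basis $\{e_i\}_{i\in\N}$, where
$\N=\{0,1,\ldots\}$, and let $e_i^*$ be the coordinate functionals. For
$A\subset\N$, the closed span $[e_i]_{i\in A}$ is denoted by $X_A$; thus
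$X_\emptyset=\{0\}$. An equivalent renorming of $X$ changes all the constants
of isomorphism under discussion by a bounded factor, so we assume that the
coordinate projections $P_A:X\to X_A$ are contractions and that $\|e_i\|=1$.

Finite direct sums carry the $l_1$-norm. We write $Y\iso Z$ for isomorphism,
and $Y\iso_K Z$ if some linear bijection $T:Y\to Z$ satisfies
$\|y\|\leq\|Ty\|\leq K\|y\|$. This relation is symmetric, constants multiply
under composition, and a direct sum of $K$-isomorphisms is a $K$-isomorphism.

If $A$ is the disjoint union of $A_1,\ldots,A_m$, then
$\|x\|\leq\sum_j\|P_{A_j}x\|\leq m\|x\|$ on $X_A$, that is,
\begin{equation}\label{cut}
X_A\iso_m X_{A_1}\oplus\cdots\oplus X_{A_m}.
\end{equation}
Here is the identity for rectangles; $\sd$ stands for symmetric difference.

\begin{lemme}\label{rect}
For any $D\subset\N$ and any disjoint $U,V\subset\N$,
$$X_D\oplus X_{D\sd(U\cup V)}\iso_4 X_{D\sd U}\oplus X_{D\sd V}.$$
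\end{lemme}

\pf Use (\ref{cut}) to cut each of the four index sets into its part inside $U$
and its part outside $U$. Both sides produce the same four pieces, namely
$D\cap U$, $U\setminus D$, $D\setminus U$ and $(D\sd V)\setminus U$.\pff

Subsets of $\N$ will be viewed as points of the Cantor space $\ca$. The sets
$N(n,F)=\{A: A\cap[0,n)=F\}$, for $F\subset[0,n)$, form a basis of the
topology. Each translation $A\mapsto D\sd A$ is a homeomorphism, and in
particular so is complementation $A\mapsto\complement A$.

The relation $X_A\iso_K X_B$ is analytic in $(A,B)$. Indeed, thinking of $y_i$
as $TP_Ae_i$, it holds exactly when there is $(y_i)\in X^\N$ such that
$$\Big\|\sum_{i\in A}a_ie_i\Big\|\leq\Big\|\sum_{i\in\N}a_iy_i\Big\|\leq
K\Big\|\sum_{i\in A}a_ie_i\Big\|$$
for all finitely supported scalar sequences $(a_i)$, while
$e_j\in[y_i]_{i\in\N}$ for $j\in B$, and $e_j^*(y_i)=0$ for $j\notin B$ and all
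$i$. These conditions are Borel in $(A,B,(y_i))$. Since analytic sets have the
Baire property \cite[21.6]{Ke}, so do the relations $X_A\iso_K X_B$ and
$X_A\iso X_B$ and all their sections.

\section{Meager and residual classes of isomorphism.}

By a {\em class} we mean a set $\{A: X_A\iso X_B\}$ with $B$ fixed. As in
\cite{FR}, the two cases of the theorem arise according to whether or not all
classes are meager. The first case is settled by two classical results,
\cite[8.41 and 19.1]{Ke}.

\begin{thm}[Kuratowski--Ulam]\label{KU}
If $R\subset\ca\times\ca$ has the Baire property and
$\{A:(A,B)\in R\}$ is meager for every $B$, then $R$ is meager.
\end{thm}

\begin{thm}[Kuratowski--Mycielski]\label{KM}
If $R\subset\ca\times\ca$ is meager, there is a Cantor set $\ku P\subset\ca$
such that $(A,B)\notin R$ for all distinct $A,B\in\ku P$.
\end{thm}

Assume that every class is meager. The relation $X_A\iso X_B$ is then meager by
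Theorem \ref{KU}. So are its images under homeomorphisms of $\ca\times\ca$,
among them $X_A\iso X_{\complement B}$ and
$X_{\complement A}\iso X_{\complement B}$, and so is the set of pairs $(A,B)$
with $A$ finite. Theorem \ref{KM}, applied to the union of these four sets,
gives a perfect set $\ku P$ of infinite subsets of $\N$ such that none of the
three isomorphisms holds for distinct $A,B\in\ku P$.

In the other case we pass from a nonmeager set to a residual one, keeping a
uniform constant. This is easy because we allow the model space to change.

\begin{lemme}\label{res}
If some class is nonmeager, there are a Banach space $Y$ and a constant $K$ for
which $\{A: X_A\iso_K Y\}$ is residual.
\end{lemme}

\pf For some $B\subset\N$ and some integer $M$, the set
$\ku H=\{A:X_A\iso_M X_B\}$ is nonmeager. As it has the Baire property,
$\ku M=N(n,F)\setminus\ku H$ is meager for some $n$ and $F$. The translates of
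$\ku M$ by finite sets are countable in number, so the infinite sets $A$ having
no finite modification in $\ku M$ form a residual set.

Take such an $A$, and let $A'$ be $A$ deprived of its $n$ smallest elements.
Then $A'\subset[n,\infty)$, so $F\cup A'$ is a finite modification of $A$ lying
in $N(n,F)$, and hence in $\ku H$. Splitting off singletons by (\ref{cut}),
$$X_A\iso_{n+1}l_1^n\oplus X_{A'}\iso_{n+1}l_1^{n-|F|}\oplus X_{F\cup A'}
\iso_M l_1^{n-|F|}\oplus X_B.$$
The last space does not depend on $A$. Call it $Y$, and put $K=(n+1)^2M$.\pff

\section{Generic partitions and spaces isomorphic to their squares.}

Only one property of residual sets will be needed.

\begin{lemme}\label{part}
If $\ku G\subset\ca$ is residual, there is a partition $(B_k)_{k\in\N}$ of $\N$
into infinite sets such that $\bigcup_{k\in J}B_k\in\ku G$ for every finite
nonempty $J\subset\N$.
\end{lemme}

\pf We may remove the finite sets from $\ku G$. For each $J$, the map
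$c\mapsto c^{-1}(J)$ from the Baire space $\N^\N$ to $\ca$ is continuous. It is
also open: since $J$ and $\complement J$ are nonempty, it sends the set of
extensions of any $s:[0,n)\to\N$ onto $N(n,s^{-1}(J))$. Preimages of dense open
sets are therefore dense and open, and $\{c: c^{-1}(J)\in\ku G\}$ is residual.
By Baire's theorem some $c$ belongs to all of these countably many sets. Put
$B_k=c^{-1}(\{k\})$.\pff

Suppose now that some class is nonmeager, and let
$\ku G=\{A:X_A\iso_K Y\}$ be the residual set given by Lemma \ref{res}.

Let $D\subset\N$ be arbitrary. Lemma \ref{part}, applied to the translate
$\{A:D\sd A\in\ku G\}$, provides disjoint sets $U,V$ for which $D\sd U$,
$D\sd V$ and $D\sd(U\cup V)$ all belong to $\ku G$. Lemma \ref{rect} then reads
$$X_D\oplus Y\iso_{4K^2}Y\oplus Y.$$
The right hand side is independent of $D$, and for $D=\emptyset$ the left hand
side is $Y$. Hence
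\begin{equation}\label{abs}
X_D\oplus Y\iso_{16K^4}Y\qquad\mbox{for every }D\subset\N.
\end{equation}

We draw the consequences.
\begin{itemize}
\item Taking $D=\complement A$ for some $A\in\ku G$, we get
$X\iso X_{\complement A}\oplus X_A\iso X_{\complement A}\oplus Y\iso Y$, say
$X\iso_L Y$. So $X_A\iso_{KL}X$ for all $A\in\ku G$, and (\ref{abs}) gives
$X\oplus X_D\iso_{16K^4L^2}X$ for all $D$.

\item For $D=\N$ this says that $X\oplus X\iso X$.

\item For $D=\{0\}$ it says that $X$ is isomorphic to the sum of $X$ and a
line, so some hyperplane of $X$ is isomorphic to $X$. Then all of them are,
since two distinct hyperplanes are each the sum of their intersection and a
line.

\item Lemma \ref{part}, applied to $\ku G$ itself, gives a partition $(B_k)$ of
$\N$ with $X_{B_k}\iso_{KL}X$ for all $k$. The basis being unconditional, the
spaces $X_{B_k}$ form an unconditional Schauder decomposition of $X$.
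\end{itemize}

Together with the meager case of Section 2, this completes the proof of the
dichotomy.

\begin{thm}[Ferenczi--Rosendal]\label{main}
For a Banach space $X$ with an unconditional basis $\{e_i\}_{i\in\N}$, at least
one of the following holds.

(1) There is a perfect set $\ku P\subset\ca$ of infinite sets such that,
whenever $A,B\in\ku P$ are distinct,
$$X_A\ncong X_B,\qquad X_A\ncong X_{\complement B},\qquad
X_{\complement A}\ncong X_{\complement B}.$$

(2) $X$ is isomorphic to its square and to its hyperplanes, and there is a
constant $C$ such that
\begin{itemize}
\item $X_A\iso_C X$ for a residual set of $A\in\ca$;
\item $X\oplus X_D\iso_C X$ for every $D\subset\N$;
\item $X$ has an unconditional Schauder decomposition
$X=\sum_{k\in\N}\oplus X_{B_k}$, where $(B_k)$ is a partition of $\N$ and
$X_{B_k}\iso_C X$ for every $k$.
\end{itemize}
\end{thm}

Kalton \cite{Ka} worked with countably primary bases and used probability;
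Lemma \ref{part} may be seen as a random choice made in the sense of category.
The use of category for this problem, the division into two cases and the
treatment of the meager case all come from \cite{FR}, as does the idea of
cutting index sets in two and regrouping the pieces. What is simplified here is
the nonmeager case, which in \cite{FR} rests on two auxiliary results.

The first, \cite[Lemma 3]{FR}, bounds the Banach--Mazur distance between any two
subspaces of codimension $n$. It is combined with an exchange of finite strings
to obtain a residual set with a uniform constant. Lemma \ref{res} replaces both
steps. Its use of finite modifications is that of the usual topological $0$--$1$
laws \cite[8.46, 8.47]{Ke}; but by deleting the first $n$ {\em elements} of $A$,
rather than its first $n$ coordinates, one always removes the same number of
dimensions, and no finite-dimensional summand has to be cancelled.

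The second, \cite[Lemma 7]{FR}, constructs by recursion infinitely many disjoint
sets of coordinates, each carrying a pattern that forces membership in a given
residual set. A streamlined form of this construction is given by Ferenczi and
Godefroy \cite[Section 2]{FGo}. Here no such construction is made: Lemma
\ref{rect} asks only that three sets be generic, and Baire's theorem supplies
them. The devices involved are familiar ones. Pulling back residual sets by
continuous open maps is standard (a variant is used in \cite[Section 3]{FGo}),
and reaching an arbitrary point of a group from generic points is the idea
behind Pettis' theorem \cite[9.9]{Ke}.

The closest later argument known to us is that of Ferenczi and E.M. Galego
\cite[Theorem 2.6 and Proposition 2.11]{FGa}, written for the more general
setting of unconditional decompositions. It obtains absorption directly from a
nonmeager class, but depends on \cite[Lemma 7]{FR} and, for the decomposition
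into uniform copies, on cancelling a finite-dimensional summand with control of
the constant. In another direction, Rosendal \cite{R} showed that the perfect
set of non-isomorphic subspaces can be upgraded to a Borel reduction of $E_0$;
see also \cite{FR2}. That refinement concerns the meager case and is not
reproved here.

Finally, applying Theorem \ref{main} to each basic sequence $\{e_i\}_{i\in A}$
gives its hereditary form, \cite[Theorem 12]{FR}.

\begin{cor}
Suppose that no perfect set of subsequences of the unconditional basis
$\{e_i\}_{i\in\N}$ span pairwise non-isomorphic spaces. Then for each infinite
$A\subset\N$, the space $X_A$ is isomorphic to its square and its hyperplanes,
and decomposes unconditionally into infinitely many uniformly isomorphic copies
of itself.
\end{cor}

\end{document}
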